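\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent{\bf Step #1:}}

\begin{document}

\title[Loewner chains and polynomial convolutions]{Additive processes, Loewner chains and polynomial convolutions on the unit circle}
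\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasebe and Hotta showed that the continuous convolution hemigroups on the unit circle and the decreasing radial Loewner chains, assumed merely continuous in time, are homeomorphic to one and the same space of generators. We give a short proof of this theorem which uses neither the theory of additive processes nor Loewner's differential equation. A convolution is treated as a polynomial operation on moments, and generators and hemigroups are obtained from each other as limits of sums and products along partitions. One pair of inequalities gives uniqueness and continuity in both directions. The L\'evy--Khintchine representation and the Loewner integral equation are read off afterwards. The same argument covers free and boolean convolutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and overview of the main results}
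The laws of the increments of an additive process on the unit circle $\T$ form a continuous hemigroup for the ordinary convolution $\circledast$, and this identifies such processes, up to stochastic equivalence, with such hemigroups \cite[Remark 5.6.2]{Heyer}. Decreasing Loewner chains on the unit disk $\D$ that fix the origin play the same role for the multiplicative monotone convolution $\circlearrowright$ \cite{FHS}. Hasebe and Hotta connected the two theories as follows.

\begin{theorem}[Hasebe and Hotta \cite{HH}]\label{thm:main}
The following spaces are homeomorphic:
\begin{enumerate}[label=\rm(\Roman*)]
\item continuous $\circledast$-convolution hemigroups, with locally uniform weak convergence;
\item generating families $(\alpha_t,\sigma_t)_{t\ge0}$, with locally uniform convergence of $\alpha_t$ and locally uniform weak convergence of $\sigma_t$;
\item multiplicative Loewner chains, with locally uniform convergence in space and time, or equivalently continuous $\circlearrowright$-convolution hemigroups.
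\end{enumerate}
The map between {\rm(I)} and {\rm(II)} is the L\'evy--Khintchine representation \eqref{eq:LK}. The map between {\rm(III)} and {\rm(II)} is given by the Loewner integral equation \eqref{eq:LIE} and the rotation in Definition \ref{def:gen}.
\end{theorem}

The detailed statements are Theorems \ref{thm:LK}, \ref{thm:LIE} and \ref{thm:conv} below. They contain Theorems 2.4, 2.7, 3.6, 3.8 and 3.15 and Corollary 3.16 of \cite{HH}. Nothing beyond continuity is assumed about the dependence on time.

In \cite{HH} the two halves of the theorem are proved separately. The classical half rests on the structure theory of additive processes \cite{Heyer} and on existence and uniqueness results for L\'evy--Khintchine representations. The Loewner half is reduced, by a possibly discontinuous time change, to the theory of the Loewner--Kufarev differential equation. Its continuity requires further arguments based on univalence, distortion estimates and compactness.

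The purpose of this paper is to replace both halves by one elementary argument. To a probability measure $\mu$ we attach the function $p_\mu(z)=1-\eta_\mu(z)/z$, which has non-negative real part. In the Taylor coefficients of $p_\mu$, each convolution is a polynomial operation that agrees with addition up to second order. Once a rotation is removed, a hemigroup $(\mu_{s,t})$ and its generator $(\sigma_t)$ are tied by the relation
\[
p_{\mu_{s,t}}(z)=\int_\T\frac{1+\xi z}{1-\xi z}\,(\sigma_t-\sigma_s)(d\xi)+O\bigl((\sigma_t(\T)-\sigma_s(\T))^2\bigr),
\]
understood coefficientwise. This relation does not mention the convolution, and we show that it defines a homeomorphism for all convolutions at once. The only facts needed from complex analysis, besides the most basic ones, are the Schwarz lemma and the Herglotz representation. No result of \cite{HH} is used.

\subsection{Further backgrounds: Loewner theory and product integrals}
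The formulation of Theorem \ref{thm:main}, the removal of the rotation, and the identity \eqref{eq:kernel} are taken from \cite{HH}. Yanagihara \cite{Yan} obtained Loewner equations for continuous chains by differentiating with respect to a Stieltjes measure. The continuity theorem for normalized chains is due to Miller and Sheffield \cite{MS}. Hasebe, Hotta and Murayama \cite{HHM} proved the analogue of Theorem \ref{thm:main} on the real line, again through a time change and Loewner theory. Our argument needs bounded moments and does not reach that case.

The tools used here are familiar elsewhere. Passing between additive and multiplicative functions of intervals is the subject of product integration \cite{GJ}. Steps 1 and 2 of Proposition \ref{prop:core} follow the pattern of the sewing lemma, in particular its version for monoids by Feyel, de La Pradelle and Mokobodzki \cite{FPM}. Lemma \ref{lem:est}\,(2) is Lindeberg's replacement trick. Centering by a continuous mean function goes back at least to Feinsilver's work on Lie groups \cite{Fei}. The view of convolutions as polynomial group laws is due to Voiculescu \cite{Voi} and was developed by Friedrich and McKay \cite{FM}; Schippers \cite{Sch} studied Loewner equations on the level of Taylor coefficients. Extracting a function of positive real part from a transition map by the Schwarz lemma is classical \cite[Chapter 6]{Pom}. Finally, Anshelevich and Williams \cite{AW} compared boolean and monotone convolution powers by a product formula, which is a time-homogeneous relative of our Step 2. What we add is the observation that these tools, in the coordinates $p_\mu$, prove all of Theorem \ref{thm:main}.

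\subsection{Organization of the paper}
Section \ref{sec:general} constructs the homeomorphism for an arbitrary polynomial convolution. Section \ref{sec:cm} identifies it in the classical and monotone cases, which proves Theorem \ref{thm:main}. Section \ref{sec:fb} does the same for free and boolean convolutions. Appendix \ref{sec:measure} contains routine facts on measures on $\T\times[0,\infty)$.

\section{Convolution hemigroups and their generators}\label{sec:general}

\subsection{Preliminaries on measures and transforms}
Let $\cM$ be the set of finite non-negative Borel measures on $\T$ and $\cP$ the subset of probability measures. For $\sigma\in\cM$ put $m_k(\sigma)=\int_\T\xi^k\,\sigma(d\xi)$ and
\[
H_\sigma(z)=\int_\T\frac{1+\xi z}{1-\xi z}\,\sigma(d\xi)=\sigma(\T)+2\sum_{k\ge1}m_k(\sigma)z^k,\qquad z\in\D.
\]
Herglotz's theorem \cite[Theorem 2.4]{Pom} says that $\sigma\mapsto H_\sigma$ is a bijection from $\cM$ onto the set of holomorphic functions $H$ on $\D$ with $\Re H\ge0$ and $H(0)\in\R$. Hence $\mu\mapsto\eta_\mu:=(H_\mu-1)/(H_\mu+1)$ is a bijection from $\cP$ onto the set of holomorphic self-maps of $\D$ fixing $0$, and
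\begin{equation}\label{eq:eta}
\frac{\eta_\mu(z)}{1-\eta_\mu(z)}=\sum_{k\ge1}m_k(\mu)z^k .
\end{equation}
We put $p_\mu(z)=1-\eta_\mu(z)/z$. Then $p_{\delta_1}=0$ and $p_\mu(0)=1-m_1(\mu)$. The Schwarz lemma gives $|1-p_\mu|\le1$, so $\Re p_\mu\ge0$.

\begin{notation}
For $N\in\N$ and a power series $h=\sum_k c_kz^k$, let $\|h\|=\sum_{k=0}^N|c_k|$. This seminorm is submultiplicative. Let
\[
d(\mu,\nu)=\|p_\mu-p_\nu\|,\qquad \mu,\nu\in\cP .
\]
Every estimate below is asserted for every $N$. The letter $C$ denotes constants depending only on $N$ and on the convolution under discussion, and $h=O(x)$ means $\|h\|\le Cx$. Note that $\|p_\mu\|\le N+2$ for all $\mu\in\cP$.
\end{notation}

Let $x$ range over $[0,\infty)$ or over $\{(s,t):0\le s\le t\}$. Families $(\tau^{(n)}_x)$ in $\cM$ \emph{converge weakly locally uniformly} to $(\tau_x)$ if $\int f\,d\tau_x^{(n)}\to\int f\,d\tau_x$ uniformly on bounded sets of indices, for each $f\in C(\T)$.

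\begin{lemma}\label{lem:top}
Suppose that $x\mapsto\tau_x(\T)$ is locally bounded. Weak locally uniform convergence to $(\tau_x)$ holds if and only if $\|H_{\tau_x^{(n)}}-H_{\tau_x}\|\to0$ locally uniformly for every $N$. For families in $\cP$ it is also equivalent to each of the following:
\begin{enumerate}[label=\rm(\arabic*)]
\item $d(\tau_x^{(n)},\tau_x)\to0$ locally uniformly for every $N$;
\item $\eta_{\tau_x^{(n)}}(z)\to\eta_{\tau_x}(z)$ locally uniformly in $(z,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because trigonometric polynomials are dense in $C(\T)$. By \eqref{eq:eta}, the first $N+1$ Taylor coefficients of $p_\mu$ are polynomials in $m_1(\mu),\dots,m_{N+1}(\mu)$ and conversely. Polynomials are Lipschitz on bounded sets, which gives the equivalence with (1). Conditions (1) and (2) are equivalent by Cauchy's formula and because the Taylor coefficients of $\eta_\mu$ are bounded by $1$.
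\end{proof}

For the same reasons and by the Riesz representation theorem, a sequence in $\cM$ (resp.\ $\cP$) converges weakly if it is Cauchy with respect to $\|H_\sigma-H_\tau\|$ (resp.\ $d$) for every $N$.

Call $\mu\in\cP$ \emph{centered} if $m_1(\mu)>0$, and put $\ell(\mu)=-\log m_1(\mu)$ in that case. We pass between centered measures and $\cM$ by two maps.

For centered $\mu$, Herglotz's theorem gives $\rho(\mu)\in\cM$ with $H_{\rho(\mu)}=p_\mu$. Its mass is $1-e^{-\ell(\mu)}\le\ell(\mu)$, so
\begin{equation}\label{eq:size}
\|p_\mu\|\le C\ell(\mu).
\end{equation}

For $\sigma\in\cM$, define $\beta(\sigma)\in\cP$ by $\eta_{\beta(\sigma)}=ze^{-H_\sigma}$. This measure is centered, and
\begin{equation}\label{eq:beta}
\ell(\beta(\sigma))=\sigma(\T),\qquad \|p_{\beta(\sigma)}-H_\sigma\|\le C\sigma(\T)^2 .
\end{equation}
The inequality follows from Cauchy's estimates, since $|1-e^{-w}-w|\le|w|^2/2$ for $\Re w\ge0$ and $|H_\sigma|\le3\sigma(\T)$ on $|z|=1/2$.

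\subsection{Polynomial convolutions}

\begin{definition}
An associative binary operation $\star$ on $\cP$ is a \emph{polynomial convolution} if
\begin{enumerate}[label=\rm(PC\arabic*)]
\item\label{PC1} $\delta_1$ is a two-sided unit,
\item\label{PC2} $m_1(\mu\star\nu)=m_1(\mu)m_1(\nu)$,
\item\label{PC3} for each $k\in\N$, $m_k(\mu\star\nu)$ is a polynomial function of the moments $m_j(\mu)$ and $m_j(\nu)$, $1\le j\le k$.
\end{enumerate}
\end{definition}

The classical convolution, for which $m_k(\mu\circledast\nu)=m_k(\mu)m_k(\nu)$, is an example. By \eqref{eq:eta}, so is the multiplicative monotone convolution, which is defined by $\eta_{\mu\circlearrowright\nu}=\eta_\mu\circ\eta_\nu$ \cite{Ber}. For the rest of this section we fix a polynomial convolution $\star$.

\begin{lemma}\label{lem:est}
The following hold for measures in $\cP$, with $C$ independent of $r$.
\begin{enumerate}[label=\rm(\arabic*)]
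\item $\|(p_{\lambda\star\mu}-p_{\lambda\star\nu})-(p_\mu-p_\nu)\|\le C\|p_\lambda\|\,d(\mu,\nu)$.
\item $d(\mu_1\star\dots\star\mu_r,\ \nu_1\star\dots\star\nu_r)\le C\sum_{j}d(\mu_j,\nu_j)$.
\item $\|p_{\mu_1\star\dots\star\mu_r}-\sum_jp_{\mu_j}\|\le C\bigl(\sum_j\ell(\mu_j)\bigr)^2$ if all $\mu_j$ are centered.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify a power series with its first $N+1$ coefficients. By \ref{PC3}, $p_{\mu\star\nu}=F(p_\mu,p_\nu)$ for a polynomial map $F\colon\C^{N+1}\times\C^{N+1}\to\C^{N+1}$.

(1) Every polynomial $y$ of degree at most $N$ with $\|1-y\|\le1$ is of the form $p_\nu$. So \ref{PC1} gives $F(0,y)=y$ on an open set, and hence identically. The $y$-derivative of $F(x,y)-y$ therefore vanishes at $x=0$, and its norm is at most $C\|x\|$ for $\|x\|,\|y\|\le N+2$. Integrate it along the segment from $p_\nu$ to $p_\mu$.

(2) Since $F(F(x,y),w)$ is Lipschitz on bounded sets,
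\[
d(\lambda\star\mu\star\lambda',\lambda\star\nu\star\lambda')\le Cd(\mu,\nu)\qquad\text{for all }\lambda,\lambda'\in\cP.
\]
Replace the $\mu_j$ by the $\nu_j$ one at a time.

(3) Let $\lambda_0=\delta_1$ and $\lambda_j=\lambda_{j-1}\star\mu_j$. By (1) with $\nu=\delta_1$ and by \eqref{eq:size},
\[
\|p_{\lambda_j}-p_{\lambda_{j-1}}-p_{\mu_j}\|\le C\ell(\lambda_{j-1})\ell(\mu_j).
\]
By \ref{PC2}, $\ell(\lambda_{j-1})\le\sum_i\ell(\mu_i)$. Now sum over $j$.
\end{proof}

\subsection{Centered hemigroups}

\begin{definition}
A \emph{continuous $\star$-convolution hemigroup} ($\star$-CH) is a weakly continuous family $(\mu_{s,t})_{0\le s\le t}$ in $\cP$ with $\mu_{t,t}=\delta_1$ and $\mu_{s,t}\star\mu_{t,u}=\mu_{s,u}$ for $s\le t\le u$. It is \emph{centered} if all its members are. A \emph{generating family} is a family $(\alpha_t,\sigma_t)_{t\ge0}$ in $\R\times\cM$ such that
\begin{enumerate}[label=\rm(LK\arabic*)]
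\item\label{LK1} $\alpha_0=0$ and $t\mapsto\alpha_t$ is continuous,
\item\label{LK2} $\sigma_0=0$ and $t\mapsto\sigma_t(B)$ is non-decreasing and continuous for each Borel set $B\subset\T$.
\end{enumerate}
Generating families \emph{converge} if $\alpha^{(n)}_t\to\alpha_t$ locally uniformly and $\sigma_t^{(n)}\to\sigma_t$ weakly locally uniformly. Proposition \ref{prop:measure} lists three equivalent forms of the last condition.
\end{definition}

Given the monotonicity in \ref{LK2}, it is enough to check continuity for $B=\T$. For $I=[s,t]$ we write
\[
\mu_I=\mu_{s,t},\qquad\sigma_I=\sigma_t-\sigma_s,\qquad H_I=H_{\sigma_I},\qquad\omega_I=\sigma_I(\T).
\]
A partition $\Delta$ of a compact interval $J$ is regarded as a list of consecutive closed intervals. Whenever $I\mapsto\omega_I$ is non-negative, additive and continuous,
\begin{equation}\label{eq:eps}
\epsilon(\Delta):=\sum_{I\in\Delta}\omega_I^2\le\omega_J\max_{I\in\Delta}\omega_I\longrightarrow0\qquad\text{as the mesh of $\Delta$ tends to $0$.}
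\end{equation}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:core}
The relation
\begin{equation}\label{eq:core}
\ell(\mu_I)=\omega_I\quad\text{and}\quad\|p_{\mu_I}-H_I\|\le C\omega_I^2\qquad\text{for all $I$ and $N$}
\end{equation}
defines a bijection between the centered continuous $\star$-CHs $(\mu_{s,t})$ and the families $(\sigma_t)$ satisfying \ref{LK2}. It is a homeomorphism for weak locally uniform convergence.
\end{proposition}

\begin{proof}
For $C$ in \eqref{eq:core} one may take any constant at least as large as those found in Steps 1 and 2.

\step{1} from $(\mu_{s,t})$ to $(\sigma_t)$. Put $\omega_I=\ell(\mu_I)$, which is continuous, and additive by \ref{PC2}. For a partition $\Delta$ of $J$ let $\rho_\Delta=\sum_{I\in\Delta}\rho(\mu_I)$, so that $H_{\rho_\Delta}=\sum_{I\in\Delta}p_{\mu_I}$. If $\Delta'$ refines $\Delta$, then Lemma \ref{lem:est}\,(3), applied inside each $I\in\Delta$, gives
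\begin{equation}\label{eq:refine}
\|H_{\rho_\Delta}-H_{\rho_{\Delta'}}\|\le C\epsilon(\Delta).
\end{equation}
Any two partitions have a common refinement, so $\rho_\Delta$ converges weakly to some $\sigma_J\in\cM$ as the mesh tends to $0$. The mass of $\sigma_J$ is $\lim\sum_{I\in\Delta}(1-e^{-\omega_I})=\omega_J$. Concatenating partitions shows that $J\mapsto\sigma_J$ is additive, so $\sigma_t:=\sigma_{[0,t]}$ satisfies \ref{LK2}. Taking $\Delta=\{J\}$ in \eqref{eq:refine} and letting the mesh of $\Delta'$ tend to $0$ gives \eqref{eq:core}.

\step{2} from $(\sigma_t)$ to $(\mu_{s,t})$. For a partition $\Delta=(I_1,\dots,I_r)$ of $J$ let $\beta_\Delta=\beta(\sigma_{I_1})\star\dots\star\beta(\sigma_{I_r})$. By \eqref{eq:beta} and Lemma \ref{lem:est}\,(3),
\begin{equation}\label{eq:prod}
\ell(\beta_\Delta)=\omega_J,\qquad\|p_{\beta_\Delta}-H_J\|\le C\omega_J^2 .
\end{equation}
In particular, the products belonging to any two partitions of one interval $I$ are at distance at most $C\omega_I^2$. If $\Delta'$ refines $\Delta$, we use this in each $I\in\Delta$, and Lemma \ref{lem:est}\,(2) gives
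\[
d(\beta_\Delta,\beta_{\Delta'})\le C\epsilon(\Delta).
\]
Thus $\beta_\Delta$ converges weakly to some $\mu_J\in\cP$ as the mesh tends to $0$, and \eqref{eq:prod} becomes \eqref{eq:core}. Since $\star$ is continuous, concatenating partitions gives the hemigroup law.

For $I\subset J$, write $\mu_J=\mu_{I'}\star\mu_I\star\mu_{I''}$ and compare it with $\delta_1\star\mu_I\star\delta_1$. Lemma \ref{lem:est}\,(2) and \eqref{eq:size} give $d(\mu_I,\mu_J)\le C(\omega_J-\omega_I)$. Comparing $[s,t]$ and $[s',t']$ with the smallest interval containing both, we see that $\mu_{s,t}$ is continuous in $(s,t)$.

\step{3} uniqueness and continuity. Let $(\mu,\sigma)$ and $(\tilde\mu,\tilde\sigma)$ both satisfy \eqref{eq:core}. Fix $T>0$ and put
\[
D=\sup_{I\subset[0,T]}d(\mu_I,\tilde\mu_I),\qquad E=\sup_{I\subset[0,T]}\|H_I-\tilde H_I\|,\qquad M=\omega_{[0,T]}+\tilde\omega_{[0,T]}.
\]
For any $r\in\N$, each interval $J\subset[0,T]$ can be cut into $r$ intervals $I$ with $\omega_I+\tilde\omega_I\le M/r$. On each of these, \eqref{eq:core} shows that $d(\mu_I,\tilde\mu_I)$ and $\|H_I-\tilde H_I\|$ differ by at most $CM^2/r^2$. Lemma \ref{lem:est}\,(2) and the additivity of $H_I-\tilde H_I$ now give, respectively,
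\begin{equation}\label{eq:two}
D\le C\Bigl(rE+\frac{M^2}{r}\Bigr),\qquad E\le C\Bigl(rD+\frac{M^2}{r}\Bigr).
\end{equation}
Letting $r\to\infty$, we see that $D=0$ if and only if $E=0$. Hence \eqref{eq:core} is a bijection.

Finally take $(\tilde\mu,\tilde\sigma)=(\mu^{(n)},\sigma^{(n)})$. If either $\mu^{(n)}\to\mu$ or $\sigma^{(n)}\to\sigma$, then $\omega^{(n)}_{[0,T]}\to\omega_{[0,T]}$, so $M$ stays bounded. In \eqref{eq:two} let first $n\to\infty$ and then $r\to\infty$. By Lemma \ref{lem:top}, each of the two convergences implies the other.
\end{proof}

\subsection{General hemigroups and their convergence}

\begin{theorem}\label{thm:general}
Let $(\mu_{s,t})$ be a continuous $\star$-CH. There is a unique $(\alpha_t)$ satisfying \ref{LK1} such that
\begin{equation}\label{eq:center}
\mu^\circ_{s,t}=\delta_{e^{i\alpha_s}}\star\mu_{s,t}\star\delta_{e^{-i\alpha_t}}
\end{equation}
is a centered continuous $\star$-CH. Let $(\sigma_t)$ correspond to $(\mu^\circ_{s,t})$ by Proposition \ref{prop:core}. Then $\Lambda_\star\colon(\mu_{s,t})\mapsto(\alpha_t,\sigma_t)$ is a bijection from the continuous $\star$-CHs onto the generating families. Moreover, $(\mu_{s,t})$ is determined by $(\mu_{0,t})_{t\ge0}$, and for continuous $\star$-CHs $\mu^{(n)},\mu$ the following are equivalent:
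\begin{enumerate}[label=\rm(C\arabic*)]
\item\label{C1} $(\mu^{(n)}_{0,t})$ converges to $(\mu_{0,t})$ weakly locally uniformly;
\item\label{C2} $(\mu^{(n)}_{s,t})$ converges to $(\mu_{s,t})$ weakly locally uniformly;
\item\label{C3} $\Lambda_\star(\mu^{(n)})$ converges to $\Lambda_\star(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{\ref{C1} $\Leftrightarrow$ \ref{C2}.} Fix $T>0$ and $N$. By uniform continuity, $\|p_{\mu_I}\|$ is uniformly small for short intervals $I\subset[0,T]$. By Lemma \ref{lem:est}\,(1) there is therefore an $r\in\N$ such that, whenever $I\subset[0,T]$ has length at most $T/r$,
\[
m_1(\mu_I)\ne0\qquad\text{and}\qquad d(\nu,\nu')\le2\,d(\mu_I\star\nu,\mu_I\star\nu')\quad\text{for all }\nu,\nu'\in\cP.
\]
Each $\mu_{0,s}$ with $s\le T$ is a product of $r$ such factors. Hence $m_1(\mu_{0,s})\ne0$, and for any continuous $\star$-CH $\tilde\mu$ and $s\le t\le T$,
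\[
d(\mu_{s,t},\tilde\mu_{s,t})\le2^r d(\mu_{0,t},\mu_{0,s}\star\tilde\mu_{s,t})\le2^rC\bigl(d(\mu_{0,t},\tilde\mu_{0,t})+d(\mu_{0,s},\tilde\mu_{0,s})\bigr).
\]
The last step uses $\tilde\mu_{0,t}=\tilde\mu_{0,s}\star\tilde\mu_{s,t}$ and Lemma \ref{lem:est}\,(2). As $r$ does not depend on $\tilde\mu$, this proves the equivalence, and also that $(\mu_{0,t})$ determines the hemigroup.

\vspace{2mm}\noindent\underline{The bijection.} For $a,b\in\T$ we have $\delta_a\star\delta_b=\delta_{ab}$ by \ref{PC2}, because $\delta_{ab}$ is the only probability measure with mean $ab$. So \eqref{eq:center} is a continuous $\star$-CH for every continuous $\alpha$. When $\alpha_0=0$, it is centered exactly if $\alpha_t$ is the continuous argument of the non-vanishing function $m_1(\mu_{0,t})$. Replacing $\alpha$ by $-\alpha$ inverts \eqref{eq:center}. Thus $\mu\mapsto(\alpha,\mu^\circ)$ is a bijection onto the pairs of a function with \ref{LK1} and a centered continuous $\star$-CH. Now apply Proposition \ref{prop:core}.

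\vspace{2mm}\noindent\underline{\ref{C2} $\Leftrightarrow$ \ref{C3}.} Under \ref{C2}, the quotient $m_1(\mu^{(n)}_{0,t})/m_1(\mu_{0,t})$ tends to $1$ uniformly on $[0,T]$. For large $n$ its principal argument is continuous and vanishes at $t=0$, so it equals $\alpha_t^{(n)}-\alpha_t$. Hence both conditions imply that $\alpha^{(n)}\to\alpha$ locally uniformly. Given this, Lemma \ref{lem:est}\,(2) shows that \ref{C2} is equivalent to the convergence of the centered hemigroups. Proposition \ref{prop:core} finishes the proof.
\end{proof}

\section{Classical and monotone convolution hemigroups}\label{sec:cm}

It remains to recognize the map $\Lambda_\star$. In each case we expand to first order on short intervals and use \eqref{eq:eps} to discard the errors.

\subsection{The L\'evy--Khintchine representation}
For $k\in\Z$ define $K_k\in C(\T)$ by
\[
K_k(\xi)=\frac{\xi^k-1-ik\Im\xi}{1-\Re\xi}\quad(\xi\ne1),\qquad K_k(1)=-k^2.
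\]
We have $K_0=0$, $K_1=-1$ and $K_{k+1}-2K_k+K_{k-1}=-2\xi^k$. Therefore
\begin{equation}\label{eq:kernel}
\sum_{k\ge1}z^k\int_\T K_k\,d\sigma=-\frac{z}{(1-z)^2}H_\sigma(z),\qquad\sigma\in\cM.
\end{equation}

\begin{theorem}\label{thm:LK}
The formula
\begin{equation}\label{eq:LK}
m_k(\mu_{0,t})=\exp\Bigl(ik\alpha_t+\int_\T K_k\,d\sigma_t\Bigr),\qquad k\in\Z,\ t\ge0,
\end{equation}
defines a bijection between the continuous $\circledast$-CHs and the generating families. This bijection is $\Lambda_\circledast$, so \ref{C1}--\ref{C3} are equivalent for it.
\end{theorem}
\begin{proof}
Substituting $\eta_\nu=z-zp_\nu$ in \eqref{eq:eta} gives, for $\nu\in\cP$,
\[
\sum_{k\ge1}(m_k(\nu)-1)z^k=-\frac{z\,p_\nu}{(1-z)^2}+\frac{z^2p_\nu^2}{(1-z)^2(1-\eta_\nu)}=-\frac{z\,p_\nu}{(1-z)^2}+O(\|p_\nu\|^2),
\]
since the coefficients of $1/(1-\eta_\nu)$ are bounded by $1$. Let $(\alpha_t,\sigma_t)=\Lambda_\circledast(\mu)$ and $1\le k\le N$. By \eqref{eq:size}, \eqref{eq:core}, \eqref{eq:kernel} and $\Re K_k\le0$,
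\[
m_k(\mu_I^\circ)=1+\int_\T K_k\,d\sigma_I+O(\omega_I^2)=\exp\Bigl(\int_\T K_k\,d\sigma_I\Bigr)+O(\omega_I^2).
\]
Both $m_k(\mu_I^\circ)$ and the exponential have modulus at most $1$. Multiplying over a partition $\Delta$ of $[0,t]$, we find that $m_k(\mu_{0,t}^\circ)$ and $\exp\int K_k\,d\sigma_t$ differ by at most $C\epsilon(\Delta)$. So they are equal. Since $\mu_{0,t}=\mu^\circ_{0,t}\circledast\delta_{e^{i\alpha_t}}$, this is \eqref{eq:LK} for $k\ge1$. The case $k=0$ is trivial, and $k<0$ follows by conjugation.

Conversely, suppose that $\mu$ and a generating family $G$ satisfy \eqref{eq:LK}. Then $\mu$ and $\Lambda_\circledast^{-1}(G)$ agree on all intervals $[0,t]$, so they coincide by Theorem \ref{thm:general}.
\end{proof}

\subsection{The Loewner integral equation}

\begin{definition}
Let $(f_{s,t})_{0\le s\le t}$ be holomorphic self-maps of $\D$, continuous in $(s,t)$ for locally uniform convergence, with $f_{t,t}=\mathrm{id}$ and $f_{s,t}\circ f_{t,u}=f_{s,u}$. If $f_t:=f_{0,t}$ fixes $0$ for all $t$, then $(f_t)_{t\ge0}$ is a \emph{multiplicative Loewner chain} with \emph{transition mappings} $f_{s,t}$.
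\end{definition}

The transition mappings also fix $0$. Indeed, $f_s$ is non-constant, being a finite composition of maps close to the identity. The continuous path $t\mapsto f_{s,t}(0)$ starts at $0$ and lies in the discrete set $f_s^{-1}(\{0\})$, so it is constant.

By Lemma \ref{lem:top} and Theorem \ref{thm:general}, the formula $f_{s,t}=\eta_{\nu_{s,t}}$ therefore identifies multiplicative Loewner chains with continuous $\circlearrowright$-CHs $(\nu_{s,t})$. The chains with $f_t'(0)>0$ for all $t$ correspond to the centered hemigroups.

\begin{definition}
A \emph{continuous H-family} is a family $\{Q(z,\cdot)\}_{z\in\D}$ of atomless, locally finite complex measures on $[0,\infty)$ such that $Q(\cdot,B)$ is holomorphic with $\Re Q(\cdot,B)\ge0$ for each bounded Borel set $B$.
\end{definition}

Let $(\pi_t)$ satisfy \ref{LK2}, and let $\Pi$ be the measure on $\T\times[0,\infty)$ with $\pi_t=\Pi(\cdot\times[0,t])$ from Proposition \ref{prop:measure}. Then
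\begin{equation}\label{eq:Q}
Q_\pi(z,B)=\int_{\T\times B}\frac{1+\xi z}{1-\xi z}\,\Pi(d\xi\,ds)
\end{equation}
is a continuous H-family with $\Im Q_\pi(0,\cdot)=0$. Every continuous H-family $Q$ with $\Im Q(0,\cdot)=0$ arises in this way from a unique $(\pi_t)$. To see this, write $Q(\cdot,I)=H_{\pi_I}$ by Herglotz's theorem. The map $I\mapsto\pi_I$ is additive by the uniqueness in that theorem, and $\pi_I(\T)=Q(0,I)$ is continuous in $I$. So $\pi_t=\pi_{[0,t]}$ satisfies \ref{LK2}, and $Q=Q_\pi$ because they agree on intervals.

\begin{theorem}\label{thm:LIE}
For each multiplicative Loewner chain $(g_t)$ with $g_t'(0)>0$ for all $t$, exactly one continuous H-family $Q$ satisfies
\begin{equation}\label{eq:LIE}
g_t(z)=z-z\int_0^tg_s'(z)\,Q(z,ds),\qquad z\in\D,\ t\ge0.
\end{equation}
It is $Q_\pi$, where $(\pi_t)$ corresponds to the chain by Proposition \ref{prop:core}. Conversely, for each continuous H-family $Q$ with $\Im Q(0,\cdot)=0$, exactly one such chain satisfies \eqref{eq:LIE}.
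\end{theorem}
\begin{proof}
Let $(\nu_{s,t})$ be the centered hemigroup of the chain and $\omega_I=\pi_I(\T)$. Write $g_u=\sum_ja_jz^j$, where $|a_j|\le1$. For $I=[u,v]$, \eqref{eq:size} and \eqref{eq:core} give
\[
g_v=g_u(z-zp_{\nu_I})=\sum_ja_jz^j(1-p_{\nu_I})^j=g_u-zg_u'\,Q_\pi(z,I)+O(\omega_I^2).
\]
Summing over a partition $\Delta$ of $[0,t]$, we obtain
\[
g_t=z-z\sum_{I=[u,v]\in\Delta}g_u'\,Q_\pi(z,I)+O(\epsilon(\Delta)).
\]
The function $g_s'(z)$ is continuous in $(s,z)$. So by \eqref{eq:Q} these Riemann sums converge to $\int_0^tg_s'(z)\,Q_\pi(z,ds)$ locally uniformly in $z$. Hence, for $Q=Q_\pi$, the two sides of \eqref{eq:LIE} have the same Taylor coefficients and are equal.

Let $Q$ be any continuous H-family satisfying \eqref{eq:LIE}, and fix $T>0$. For all small $z\ne0$ the function $s\mapsto g_s'(z)$ has no zero on $[0,T]$. The measures $g_s'(z)Q(z,ds)$ and $g_s'(z)Q_\pi(z,ds)$ have the same distribution function, so $Q(z,\cdot)=Q_\pi(z,\cdot)$ on $[0,T]$ for these $z$. The identity theorem extends this to all $z\in\D$.

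Thus \eqref{eq:LIE} holds if and only if $Q=Q_\pi$. The converse statement follows, since $(g_t)\mapsto(\pi_t)$ and $(\pi_t)\mapsto Q_\pi$ are bijections.
\end{proof}

\subsection{Generating families and convergence of Loewner chains}

\begin{definition}[\cite{HH}]\label{def:gen}
Let $(f_t)$ be a multiplicative Loewner chain, and let $\alpha_t$ be the continuous argument of $f_t'(0)$ with $\alpha_0=0$. Let $Q_\pi$ be the H-family of the chain $g_t(z)=f_t(e^{-i\alpha_t}z)$, and $\Pi$ its measure in \eqref{eq:Q}. Let $\Sigma$ be the image of $\Pi$ under $R_\alpha(\xi,t)=(e^{i\alpha_t}\xi,t)$, and put $\sigma_t=\Sigma(\cdot\times[0,t])$. We call $(\alpha_t,\sigma_t)$ the \emph{generating family} of $(f_t)$.
\end{definition}

\begin{theorem}\label{thm:conv}
Definition \ref{def:gen} gives a bijection from the multiplicative Loewner chains onto the generating families. For chains $f^{(n)},f$ with hemigroups $\nu^{(n)},\nu$, the following are equivalent:
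\begin{enumerate}[label=\rm(M\arabic*)]
\item $f_t^{(n)}(z)\to f_t(z)$ locally uniformly in $(z,t)$;
\item $f_{s,t}^{(n)}(z)\to f_{s,t}(z)$ locally uniformly in $(z,s,t)$;
\item $(\nu_{0,t}^{(n)})$ converges to $(\nu_{0,t})$ weakly locally uniformly;
\item $(\nu_{s,t}^{(n)})$ converges to $(\nu_{s,t})$ weakly locally uniformly;
\item the generating families of $f^{(n)}$ converge to that of $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\eta_{\delta_a}(z)=az$, the chain $(g_t)$ is the one belonging to $(\nu^\circ_{s,t})$. Theorem \ref{thm:LIE} then shows that $\Lambda_\circlearrowright(\nu)=(\alpha_t,\pi_t)$. By Lemma \ref{lem:top} and Theorem \ref{thm:general}, it remains only to check that $(\alpha,\Pi)\mapsto(\alpha,\Sigma)$ is a homeomorphism of the space of generating families.

The map $R_\alpha$ fixes the time coordinate, so it preserves condition \ref{LK3} of the Appendix, and its inverse is $R_{-\alpha}$. This gives bijectivity. Suppose that $\alpha^{(n)}\to\alpha$ locally uniformly and that $\Pi^{(n)}\to\Pi$ in the sense of \ref{G4}. For $h\in C(\T\times[0,T])$, the functions $h\circ R_{\alpha^{(n)}}$ converge uniformly to $h\circ R_\alpha$, and the masses $\Pi^{(n)}(\T\times[0,T])$ are bounded. Hence $\Sigma^{(n)}\to\Sigma$ in the sense of \ref{G4}. The same argument applies to the inverse.
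\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of the topologies is given by countably many pseudometrics, so it suffices to consider sequences. Theorem \ref{thm:LK} gives the homeomorphism between (I) and (II), and Theorem \ref{thm:conv} the one between (III) and (II). Their composite is the map $\Theta_M$ of \cite{HH}.
\end{proof}

\section{Free and boolean convolution hemigroups}\label{sec:fb}

The free and boolean counterparts of Theorem \ref{thm:main}, which appear in \cite[Section 4]{HH}, need no theory of infinite divisibility either.

The multiplicative boolean convolution, written $\uplus$ here, is defined by $z\eta_{\mu\uplus\nu}=\eta_\mu\eta_\nu$ \cite{Fra}. It is a polynomial convolution by \eqref{eq:eta}. The free multiplicative convolution $\mu\boxtimes\nu$ is the law of a product of free unitaries with laws $\mu$ and $\nu$, and we use two standard facts about it \cite{Voi,BV}. First, it is a polynomial convolution, by the definition of freeness. Second, for measures with non-zero mean, the germs $\Sigma_\mu(z)=\eta_\mu^{-1}(z)/z$ at $0$ satisfy $\Sigma_{\mu\boxtimes\nu}=\Sigma_\mu\Sigma_\nu$.

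\begin{theorem}
For $\star=\boxtimes$ and $\star=\uplus$ respectively, the formulas
\[
\Sigma_{\mu_{0,t}}=\exp(-i\alpha_t+H_{\sigma_t}),\qquad\eta_{\mu_{0,t}}=z\exp(i\alpha_t-H_{\sigma_t})
\]
define a bijection between the continuous $\star$-CHs and the generating families. This bijection is $\Lambda_\star$, so \ref{C1}--\ref{C3} are equivalent for it.
\end{theorem}
\begin{proof}
For centered $\nu$ let $L_\nu$ be the power series $\log\Sigma_\nu$, respectively $-\log(\eta_\nu/z)$, with $L_\nu(0)=\ell(\nu)$. It is additive under $\star$. We claim that $L_\nu=p_\nu+O(\|p_\nu\|^2)$ when $\|p_\nu\|$ is small.

In the boolean case this is clear from $L_\nu=-\log(1-p_\nu)$. In the free case, $\eta_\nu(z\Sigma_\nu)=z$ gives $L_\nu=-\log(1-p_\nu(z\Sigma_\nu))$. The coefficients of $\Sigma_\nu$ are polynomials in those of $p_\nu$ and in $1/(1-p_\nu(0))$. So $\Sigma_\nu=1+O(\|p_\nu\|)$, and the claim follows.

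Let $(\alpha_t,\sigma_t)=\Lambda_\star(\mu)$. For a fine partition $\Delta$ of $[0,t]$, \eqref{eq:size} and \eqref{eq:core} yield
\[
L_{\mu^\circ_{0,t}}-H_{\sigma_t}=\sum_{I\in\Delta}(L_{\mu_I^\circ}-H_I)=O(\epsilon(\Delta)).
\]
Thus $L_{\mu_{0,t}^\circ}=H_{\sigma_t}$. Convolving with $\delta_{e^{i\alpha_t}}$ gives the two formulas. They determine $\mu_{0,t}$, so the last paragraph of the proof of Theorem \ref{thm:LK} applies.
\end{proof}

\appendix
\section{Measure theory}\label{sec:measure}

\begin{proposition}\label{prop:measure}
The formula $\sigma_t=\Sigma(\cdot\times[0,t])$ is a bijection between the families satisfying \ref{LK2} and the non-negative Borel measures $\Sigma$ on $\T\times[0,\infty)$ such that
\begin{enumerate}[label=\rm(LK3)]
\item\label{LK3} $\Sigma(\T\times[0,t])<\infty$ and $\Sigma(\T\times\{t\})=0$ for all $t\ge0$.
\end{enumerate}
For such families $\sigma^{(n)},\sigma$ the following are equivalent:
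\begin{enumerate}[label=\rm(G\arabic*)]
\item\label{G1} $(\sigma_t^{(n)})$ converges to $(\sigma_t)$ weakly locally uniformly;
\item\label{G2} $\sigma_t^{(n)}\to\sigma_t$ weakly for each $t$;
\item\label{G3} $\int h\,d\Sigma^{(n)}\to\int h\,d\Sigma$ for each continuous $h$ with compact support;
\item\label{G4} $\Sigma^{(n)}\to\Sigma$ weakly on $\T\times[0,T]$ for each $T>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly \ref{LK3} implies \ref{LK2}. Given $(\sigma_t)$, identify $\T$ with $[0,2\pi)$ and put $\sigma_t=0$ for $t<0$. The function $(\theta,t)\mapsto\sigma_t([0,2\pi)\cap(-\infty,\theta])$ on $\R^2$ is continuous from above and has non-negative increments over rectangles. It is therefore the distribution function of a unique measure $\Sigma$ \cite[Theorem 12.5]{Bil}. This measure satisfies \ref{LK3} because $\sigma_t(\T)$ is continuous.

The implications \ref{G1} $\Rightarrow$ \ref{G2} and \ref{G4} $\Rightarrow$ \ref{G3} are immediate. In the other three it suffices to consider $f\in C(\T)$ with $f\ge0$.

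\vspace{2mm}\noindent\underline{\ref{G2} $\Rightarrow$ \ref{G1}.} The non-decreasing functions $t\mapsto\int f\,d\sigma_t^{(n)}$ converge pointwise to a continuous function, hence locally uniformly (P\'olya's theorem).

\vspace{2mm}\noindent\underline{\ref{G2} $\Rightarrow$ \ref{G4}.} The masses of $\T\times[0,T]$ are bounded, and the integrals of $f\otimes1_{(s,t]}$ converge. Linear combinations of such functions approximate each member of $C(\T\times[0,T])$ uniformly outside the null set $\T\times\{0\}$.

\vspace{2mm}\noindent\underline{\ref{G3} $\Rightarrow$ \ref{G2}.} Squeeze $1_{[0,t]}$ between continuous functions $\chi_\pm$ with values in $[0,1]$ which agree with it outside a small neighborhood of $t$. Apply \ref{G3} to $f\otimes\chi_\pm$, and shrink the neighborhood using $\Sigma(\T\times\{t\})=0$.
\end{proof}

\end{document}
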